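\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.44cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{S}^1}
\newcommand{\Diff}{\mathsf{Diff}}
\newcommand{\Homeo}{\mathsf{Homeo}}
\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\PSL}{\mathsf{PSL}}
\newcommand{\eps}{\varepsilon}
\newcommand{\be}{\overline e}

\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem*{conv}{Convention}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Classification of locally discrete, virtually free groups]{The topological classification of locally discrete, virtually free groups of real-analytic circle diffeomorphisms}
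\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify, up to topological conjugacy, the finitely generated, locally discrete, virtually free subgroups of $\Diff_+^\omega(\T)$, and hence all finitely generated groups of real-analytic circle diffeomorphisms with an exceptional minimal set. Alonso, Alvarez, Malicet, Meni\~no and Triestino encoded the semi-conjugacy class of such a group by a ping-pong partition, and left open the problems of realization and recognition. We solve both: conjugacy classes of actions are in bijection with explicit finite diagrams, and an algorithm decides whether two diagrams define conjugate groups. We also characterize these actions among all continuous actions, and we classify the isolated circular orders of every virtually free group. Such orders exist exactly when the group is free-by-finite cyclic and has even first Betti number.

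\smallskip
{\noindent\footnotesize \textbf{MSC\textup{2020}:} Primary 37C85, 20E08. Secondary 20F10, 20F60, 37E10.}
\end{abstract}

\maketitle

\section{Introduction}

This work is about the classification of locally discrete subgroups of $\Diff_+^\omega(\T)$, the group of orientation-preserving real-analytic circle diffeomorphisms. A group acting on $\T$ without finite orbits has a unique minimal set $\Lambda$, which is either the circle or a Cantor set. The group is \emph{locally discrete} if no sequence of distinct elements converges to the identity, in the $C^1$ topology, on an open interval meeting $\Lambda$.

Virtually free groups are the main source of examples. A finitely generated subgroup of $\Diff_+^\omega(\T)$ for which $\Lambda$ is a Cantor set is locally discrete (Rebelo \cite{Rebelo}) and virtually free (Ghys \cite{Ghys}). Among locally discrete groups which are finitely presented and have bounded torsion, the only ones which are not virtually free are finite central extensions of cocompact Fuchsian groups \cite{ends,Deroin,FK}, and these are classified by surface theory. Virtually free groups need not come from surfaces, even when they act minimally \cite{II}.

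Their classification was started by Alonso, Alvarez, Malicet, Meni\~no and Triestino \cite{I}. Following Bonatti and Langevin \cite{BL}, they split it into three problems.
\begin{enumerate}
\item \emph{Coding}: attach to an action finitely many data which determine it.
\item \emph{Realization}: list the data which occur.
\item \emph{Recognition}: decide when two sets of data describe the same group.
\end{enumerate}
Building on work of Deroin, Kleptsyn and Navas \cite{DKN}, they solved the first problem up to semi-conjugacy, by means of ping-pong partitions. They left the other two open, and regarded the second as out of reach already for free groups and for $\PSL(2,\Z)$. Here we solve all three problems up to conjugacy.

\begin{conv}
Throughout, $G$ is finitely generated and virtually free, but not virtually cyclic. Actions on the circle and conjugacies preserve the orientation. An action is \emph{semi-conjugate} to a minimal action if a continuous monotone map of degree one intertwines the former with the latter.
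\end{conv}

A ping-pong partition depends on many choices. Our starting point is to replace it by an object which depends on none. Let $\partial G$ be the Gromov boundary of $G$, which is a Cantor set.

\begin{dfn}
A \emph{boundary map} for an action of $G$ on a circle $C$ is an equivariant map $\omega:C\to\partial G$ such that the preimage of every clopen set is a finite union of half-open arcs $[x,y)$. Equivalently, $\omega$ is equivariant, right-continuous, and has a left limit $\omega(x^-)$ at every point. Its discontinuity points are called \emph{jumps}.
\end{dfn}

\begin{thmA}[Characterization]\label{t:A}
For a faithful minimal action $\rho:G\to\Homeo_+(\T)$, the following are equivalent.
\begin{enumerate}[\rm(1)]
\item $\rho$ is conjugate to a locally discrete action by real-analytic diffeomorphisms.
\item $\rho$ has a boundary map.
\item The set of actions semi-conjugate to $\rho$ has non-empty interior in $\Hom(G,\Homeo_+(\T))$.
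\end{enumerate}
Moreover, among the actions of $G$ which are injective on finite subgroups, those semi-conjugate to some $\rho$ with these properties contain an open and dense set.
\end{thmA}

A \emph{marking} of $G$ is a locally finite tree $X$ without vertices of valence one, on which $G$ acts cocompactly, with finite stabilizers and without inversions. Markings exist by \cite{KPS}. A \emph{diagram} over $X$ (Definition~\ref{d:diagram}) consists of a labelled polygon for each vertex, a matching of corners for each edge, and a word in the letters $\pm$ for each corner. These data are $G$-invariant, hence finite, and the axioms they must satisfy can be checked by inspection.

\begin{thmA}[Coding and realization]\label{t:B}
Let $X$ be a marking of $G$. The topological conjugacy classes of faithful, locally discrete actions $G\to\Diff_+^\omega(\T)$ are in bijection with the isomorphism classes of diagrams over $X$. An action is minimal if and only if all the words of its diagram are empty.
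\end{thmA}

A subgroup of $\Diff_+^\omega(\T)$ has many markings, and in general infinitely many diagrams. When $G$ is free, every basis gives a marking. A \emph{Whitehead move} replaces the diagram of an action in one basis by its diagram in the image of that basis under a Whitehead automorphism. The \emph{size} of a diagram is its number of orbits of corners.

\begin{thmA}[Recognition]\label{t:C}
There is an algorithm which, given diagrams over markings of two virtually free groups, decides whether the corresponding subgroups of $\Diff_+^\omega(\T)$ are topologically conjugate. For a free group marked by bases, this happens if and only if the diagrams are joined by Whitehead moves along which the size never exceeds the larger of the two given sizes.
\end{thmA}

We apply the classification to a problem in the theory of ordered groups. A \emph{circular order} on $G$ is a left-invariant cyclic order. It is \emph{isolated} if no other circular order agrees with it on some suitable finite subset. Mann and Rivas \cite{MR} related the isolated circular orders of free groups to ping-pong, and Malicet, Mann, Rivas and Triestino \cite{MMRT} proved that $F_n$ has one exactly when $n$ is even. Matsumoto \cite{Mat2} studied the case of $\PSL(2,\Z)$, and examples on free products of cyclic groups appear in \cite{JM}.

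\begin{thmA}\label{t:D}
The conjugacy classes of isolated circular orders on $G$ are in bijection with the diagrams over $X$ which have empty words and a single orbit of lines (see \S\ref{s:def}). The group $G$ has an isolated circular order if and only if it is free-by-finite cyclic and its first Betti number $b_1(G)$ is even.
\end{thmA}

For $\PSL(2,\Z)$ the diagrams are certain necklaces of signs, which we describe in Section~\ref{s:ex}. By Matsumoto's correspondence \cite{Mat1}, this also lists the isolated left orders of the braid group $B_3$. In the same section we determine which minimal groups come from Fuchsian groups.

Several of our ideas have precedents. Deroin \cite{Deroin} used an equivariant map to $\partial G$ for expanding groups, where it is continuous. In our setting the information is carried by the jumps. Each jump defines a periodic line in $X$, and these lines form a line pattern in the sense of \cite{Otal,CM}. Our polygons are Eulerian circuits in the Whitehead graphs of this pattern, and this is what makes Whitehead's method available for Theorem~\ref{t:C}. Real-analytic realization by approximation is used in \cite{II}. There one starts from an action which already has a ping-pong partition, and minimal realizations are obtained for free groups. Section~\ref{s:orders} adapts the perturbation argument of \cite{MR} and the parity argument of \cite{MMRT}.

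\begin{rem}
The only deep result about real-analytic dynamics that we use is the theorem of Deroin, Kleptsyn and Navas recalled in \S\ref{s:DKN}. We prove nothing about one-ended groups, or about groups of finite smoothness. For groups with torsion the algorithm relies on \cite{DG}, and we claim no bound on its running time.
\end{rem}

\section{Boundary maps versus ping-pong partitions}\label{s:boundary}

Fix a marking $X$. Its edges are oriented; $o(e)$, $t(e)$ and $\be$ denote the origin, the target and the reverse of $e$. We identify $\partial G$ with the space of ends of $X$ and fix a metric on it. The following facts are standard. The action on $\partial G$ is minimal and has finite kernel. A torsion-free subgroup fixing an end is trivial or infinite cyclic. If $g_n^{-1}v$ tends to an end $\eta$ for some vertex $v$, then the diameter of $g_n(A)$ tends to $0$ for every compact set $A\subset\partial G\setminus\{\eta\}$.

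If $G$ acts on $\T$ without finite orbits, a \emph{gap} is a component of $\T\setminus\Lambda$. Collapsing the closure of each gap gives an equivariant map $\pi:\T\to C$ onto a circle with a minimal action, the \emph{minimal quotient}. We will often use that a circle homeomorphism of finite order with a fixed point is the identity.

\begin{rem}\label{r:shrink}
For a minimal action, no arc $J$ satisfies $|g(J)|\to0$ as $g\to\infty$ in $G$. Indeed, finitely many translates $h_i(J)$ cover the circle, and so do the arcs $gh_i(J)$ for every $g$.
\end{rem}

\subsection{Elementary properties}

\begin{lem}\label{l:basic}
Let $\omega$ be a boundary map for a minimal action of $G$ on $C$.
\begin{enumerate}[1.]
\item The jumps are dense, and the fibers of $\omega$ have bounded cardinality.
\item If $g_n^{-1}v\to\eta$, and $J$ is an arc with $\eta\notin\overline{\omega(J)}$, then $|g_n(J)|\to0$.
\item The action has no other boundary map.
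\item Every action by diffeomorphisms with minimal quotient $C$ is locally discrete. In fact, no sequence of distinct elements converges uniformly to the identity on an arc of $C$.
\end{enumerate}
\end{lem}

\begin{proof}
There is a jump, since $G$ fixes no end and $\partial G$ is totally disconnected. By minimality the jumps are dense. Given $\eps>0$, choose finitely many jumps meeting every open arc of length $\eps$. If the diameter of $\omega(J)$ is smaller than all these jumps, then $|J|<\eps$. This gives Item 2.

The set of ends lying beyond an edge has a preimage made of at most $k$ arcs, with $k$ independent of the edge. Along a ray these arcs become arbitrarily short, so each fiber has at most $k$ points. This gives Item 1.

If $\omega'$ is a different boundary map, right-continuity provides an arc $J$ such that $\overline{\omega(J)}$ and $\overline{\omega'(J)}$ are disjoint. By Item 2, every sequence of distinct elements has a subsequence which shrinks $J$. This contradicts Remark~\ref{r:shrink}.

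Finally, given distinct elements $g_n$, we may assume $g_n^{-1}v\to\eta$. By Item 1, every arc contains an arc $J$ as in Item 2. This gives Item 4.
\end{proof}

\begin{lem}\label{l:stab}
Suppose in addition that the action is faithful. The stabilizer of a point $p\in C$ is trivial or infinite cyclic. In the second case, let $\gamma_p$ be its generator with attracting end $\omega(p)$, and let $L_p\subset X$ be the axis of $\gamma_p$.
\begin{enumerate}[1.]
\item There are finitely many orbits of jumps. Each jump $p$ has a non-trivial stabilizer, and $L_p$ joins $\omega(p^-)$ to $\omega(p)$.
\item The fixed point $p$ of $\gamma_p$ is attracting on the right. On the left it is repelling if $p$ is a jump, and attracting otherwise.
\item Every non-trivial element has finitely many fixed points.
\end{enumerate}
\end{lem}

\begin{proof}
The stabilizer is torsion-free and fixes $\omega(p)$, so it is trivial or infinite cyclic. To a jump $p$ associate the geodesic from $\omega(p^-)$ to $\omega(p)$. Only finitely many jumps have a geodesic through a given edge. So there are finitely many orbits of pairs $(p,e)$ with $e$ on the geodesic of $p$. Item 1 follows, because each geodesic has infinitely many edges. Item 2 follows from Lemma~\ref{l:basic}.2, applied to the powers of $\gamma_p^{\pm1}$ and to one-sided neighborhoods of $p$. An element of infinite order fixes only two ends, so Item 3 follows from Lemma~\ref{l:basic}.1.
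\end{proof}

\subsection{From ping-pong to a boundary map}

\begin{lem}\label{l:pp}
Let $G$ act on $\T$ without finite orbits. Let $(U_e)$ be an equivariant family of finite unions of intervals, indexed by the edges of $X$. Suppose that $\Lambda\setminus(U_e\cup U_{\be})$ is finite for every $e$, and that $\Lambda\cap U_e\cap U_{e'}$ is finite for distinct edges $e,e'$ with the same origin. Then the minimal quotient has a boundary map.
\end{lem}

\begin{proof}
Let $A_e\subset C$ be the finite union of half-open arcs which differs from $\pi(U_e)$ by a finite set. A countable set of this form is empty. Hence $A_e\cup A_{\be}=C$, and the sets $A_e$ with a given origin are pairwise disjoint.

Fix $x\in C$ and call $e$ an \emph{arrow} if $x\in A_e$. At most one arrow leaves each vertex, and at least one of $e,\be$ is an arrow. Since $X$ is a tree, exactly one of the following holds.
\begin{itemize}
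\item There is a vertex which no arrow leaves, and all arrows point towards it.
\item There is a pair of arrows $e,\be$, and all other arrows point towards this edge.
\item All arrows point towards one end.
\end{itemize}
The points $x$ which select a given vertex, or a given edge, form a finite union of half-open arcs. This set meets each orbit in finitely many points, because stabilizers in $X$ are finite. By minimality it is empty. So every $x$ selects an end $\omega(x)$, and $A_e$ is the preimage of the set of ends beyond $e$.
\end{proof}

\subsection{The real-analytic case}\label{s:DKN}

The first part of the next statement is given in the form of \cite[Theorem 3.1]{I}.

\begin{thm}[Deroin, Kleptsyn and Navas \cite{DKN}]\label{t:DKN}
Let $F\subset\Diff_+^\omega(\T)$ be a locally discrete free group of finite rank at least two, and let $S$ consist of a basis and its inverses. There are finite unions of open intervals $U_s$, for $s\in S$, which are pairwise disjoint on $\Lambda$, cover all but finitely many points of $\Lambda$, and satisfy $s(U_t)\subset U_{s^{-1}}$ for $t\ne s$.

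Moreover, a finitely generated subgroup of $\Diff_+^\omega(\T)$ whose minimal set is a Cantor set has finitely many orbits of gaps.
\end{thm}

\begin{dfn}
An action of $G$ on $\T$ without finite orbits is \emph{of finite type} if:
\begin{enumerate}[1.]
\item its minimal quotient is faithful and has a boundary map;
\item there are finitely many orbits of gaps, and each gap has a non-trivial stabilizer, whose generator has finitely many fixed points in that gap.
\end{enumerate}
\end{dfn}

\begin{prop}\label{p:analytic}
Every faithful, locally discrete action $G\to\Diff_+^\omega(\T)$ is of finite type.
\end{prop}

\begin{proof}
By Hector's lemma, a locally discrete group with a finite orbit is virtually cyclic (see \cite[\S2.2]{ends}). So there is no finite orbit. Let $F$ be a normal free subgroup of finite index. It has the same minimal set and the same boundary as $G$. To the edge from $g$ to $gs^{-1}$ in its Cayley tree, attach the set $g(U_s)$. Since $U_s\cup s^{-1}(U_{s^{-1}})$ contains every $U_t$, Lemma~\ref{l:pp} gives a boundary map $\omega$ for $F$. For $g\in G$, the map $g^{-1}\omega g$ is also a boundary map for $F$, so it equals $\omega$. Thus $\omega$ is $G$-equivariant.

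By analyticity, non-trivial elements have finitely many fixed points, and in particular the action on $C$ is faithful. Suppose that some gap has trivial stabilizer, and let $a$ be one of its endpoints. The images of this gap are pairwise disjoint. Apply the Denjoy--Schwartz estimates \cite[\S2.1]{DKN} to shortest words. They give first $\sum_g g'(a)<\infty$, and then a neighborhood $V$ of $a$ with $|g(V)|\to0$. As $\pi(V)$ contains an arc, this contradicts Remark~\ref{r:shrink}.
\end{proof}

\section{Diagrams and topological conjugacy}

\subsection{The definition}\label{s:def}

A \emph{polygon} is an oriented circle divided by finitely many \emph{corners} into open \emph{sides}. We only retain its combinatorial structure.

\begin{dfn}\label{d:diagram}
A \emph{diagram} over $X$ consists of the following data, together with an action of $G$ on them which covers the action on $X$.
\begin{itemize}
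\item For each vertex $v$, a polygon $C_v$. Each side is labelled by an edge leaving $v$, and each corner by a pair of distinct edges leaving $v$. A side labelled $e$ is an \emph{$e$-side}. We let $P_e$ be the set of corners whose label contains $e$.
\item For each edge $e$, a bijection $\varphi_e:P_e\to P_{\be}$ preserving the cyclic order, with $\varphi_{\be}=\varphi_e^{-1}$. It \emph{matches} each component of $C_{o(e)}\setminus P_e$ with a component of $C_{t(e)}\setminus P_{\be}$.
\item For each corner, a finite word in the letters $+$ and $-$, preserved by the maps $\varphi_e$.
\end{itemize}
An $e$-side $J$ is \emph{idle} if it is matched with a single side, which we then call $J^+$. We require:
\begin{enumerate}[(D 1)]
\item the stabilizer $G_v$ acts faithfully on $C_v$, by rotations;
\item for each edge $e$ there is an $e$-side, and both corners of every $e$-side belong to $P_e$;
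\item a component of $C_{o(e)}\setminus P_e$ is an $e$-side if and only if its match is not an $\be$-side;
\item there is no infinite sequence $J,J^+,J^{++},\ldots$ of idle sides;
\item a corner between two sides with the same label has a non-empty word.
\end{enumerate}
An \emph{isomorphism} of diagrams is an equivariant family of isomorphisms between their polygons over each vertex, preserving all the data. A diagram is \emph{pure} if all its words are empty.
\end{dfn}

A \emph{line} is a class of corners under the identifications $\varphi_e$. Each corner lies in exactly two sets $P_e$. So a line $p$ has one corner over each vertex of a bi-infinite geodesic $L_p\subset X$. We write $P$ for the set of lines, and $P_v$ for the set of lines through $v$, which is the set of corners of $C_v$.

By (D 2) and (D 3), the labels of the sides which follow the corners of $p$ are edges of $L_p$, all pointing the same way. We call this direction \emph{positive}. The labels of the preceding sides also all point the same way. The line is \emph{hyperbolic} if the two directions agree, and \emph{parabolic} otherwise.

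There are finitely many orbits of corners, and $G$ acts freely on them by (D 1). Hence the stabilizer of $p$ is generated by a positive translation $\gamma_p$ of $L_p$. If $p_1,\ldots,p_b$ represent the orbits of lines, and $\|\cdot\|$ is the translation length in $X$, then
\begin{equation}\label{eq:size}
\text{size of the diagram}=\|\gamma_{p_1}\|+\cdots+\|\gamma_{p_b}\|.
\end{equation}

\begin{rem}\label{r:pure}
In a pure diagram adjacent sides have different labels, and these determine the labels of the corners. The map $\varphi_e$ then amounts to a cyclic order on the set of all $e$-sides and $\be$-sides, in which the two kinds alternate, and which extends the orders given by the two polygons. Let $\sigma(J)$ be the predecessor of $J$ in this order, and let $r(J)$ be the successor of $J$ in its polygon. The permutation $\tau=r\sigma$ sends $J$ to the first side of its match. So the orbits of lines correspond to the cycles of $\tau$ on the finite set of orbits of sides. Axiom (D 4) says that no cycle consists only of idle sides.
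\end{rem}

\subsection{The diagram of an action}

Consider an action of finite type. Let $P\subset C$ consist of the jumps and the images of the gaps. Each $p\in P$ has a generator $\gamma_p$ and an axis $L_p$ as in Lemma~\ref{l:stab}. There are finitely many orbits of pairs $(p,v)$ with $v\in L_p$, so the set $P_v=\{p\in P\mid v\in L_p\}$ is finite.

Let $C_v$ be the circle $C$ with corners $P_v$. Label a corner $p$ by the two edges of $L_p$ leaving $v$. The first edge of the ray from $v$ to $\omega(x)$ can change only when $x$ crosses a jump in $P_v$; use it to label the sides. Let $\varphi_e$ be the identity. If $p$ is the image of a gap, its word lists, from left to right, the signs of $\gamma_p(x)-x$ on the intervals into which the fixed points of $\gamma_p$ cut the gap. Otherwise its word is empty.

\begin{prop}\label{p:coding}
These data form a diagram. Two actions of finite type are conjugate if and only if their diagrams are isomorphic.
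\end{prop}

\begin{proof}
Axiom (D 1) holds because the action on $C$ is faithful. Axiom (D 2) holds because $\omega(C)$ is dense in $\partial G$, and $\omega(p)$, $\omega(p^-)$ are ends of $L_p$. For (D 3), note that an end lies beyond exactly one of $e$ and $\be$. An infinite sequence of idle sides would give an arc on which $\omega$ is constant, so (D 4) follows from Lemma~\ref{l:basic}. A corner between equal labels is not a jump, so it comes from a gap; this is (D 5).

Conjugate actions have isomorphic diagrams, because the boundary map is unique. For the converse we first show that the diagram determines the cyclic order on $P$. Given a finite subtree $Y$, put $P_Y=\bigcup_{v\in Y}P_v$, and let $e$ be an edge leaving $Y$. No point $p\in P_Y$ lies in an $e$-side. Otherwise $L_p$ would meet $Y$ and have an end beyond $e$, so that $p$ would be a corner of $C_{o(e)}$. When we add $e$ to $Y$, the new points are those of $P_{t(e)}\setminus P_{\be}$. By (D 3) they lie in the $e$-sides, and the matching tells us in which sides and in which order. By induction, the order on every $P_Y$ is determined.

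An isomorphism of diagrams therefore gives an equivariant bijection $P\to P'$ preserving the cyclic order. As these sets are dense, it extends to a conjugacy $C\to C'$, which matches the images of the gaps. On corresponding gaps the two maps $\gamma_p$ have the same word, so they are conjugate. Choose a conjugacy on one gap in each orbit and extend it equivariantly. We obtain an equivariant bijection of $\T$ preserving the cyclic order, that is, a conjugacy.
\end{proof}

\section{Realization}\label{s:real}

\begin{prop}\label{p:real}
Every diagram is the diagram of a faithful, locally discrete action by real-analytic diffeomorphisms.
\end{prop}

To handle torsion, we work with one circle for each vertex. Suppose that $G$ acts on a disjoint union of circles $S_v$, covering its action on the vertices of $X$. Let $f_e:S_{o(e)}\to S_{t(e)}$ be homeomorphisms with $f_{\be}=f_e^{-1}$ and $f_{ge}=gf_eg^{-1}$. Let $F_{u,v}:S_u\to S_v$ be their composition along the geodesic from $u$ to $v$. For a base vertex $v_0$, the formula
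\begin{equation}\label{eq:action}
\rho(g)=F_{gv_0,v_0}\circ g
\end{equation}
defines an action of $G$ on $S_{v_0}$. We use the maps $F_{v,v_0}$ to regard subsets of $S_v$ as subsets of $S_{v_0}$.

\subsection{A smooth model}

Fix a diagram. For a side $J$, let $i(J)$ be the number of idle terms of the sequence $J,J^+,\ldots$, which is finite by (D 4). Give $J$ the length $1+1/(2+i(J))$. Replace each corner $p$ whose word has $m$ letters by a copy of $[0,m]$, the \emph{block} of $p$; it is a point if $m=0$. This turns $C_v$ into a metric circle $S_v$, and $G$ acts by isometries.

Every side is strictly shorter than the arc it is matched with. For an idle side this holds because $i(J^+)=i(J)-1$. Otherwise that arc contains two sides and has length greater than $2$.

For each orbit of lines, choose a polynomial $q_p$ whose real roots are $0,1,\ldots,m$, each of multiplicity $2$ or $3$, with the following signs. On $(j-1,j)$ its sign is the $j$-th letter of the word. On $(m,\infty)$ it is negative. On $(-\infty,0)$ it is negative if $p$ is parabolic and positive if $p$ is hyperbolic.

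For $p\in P_e$, define $f_e$ near the block of $p$ as the time $-1$ map of the vector field $q_p(x)\partial_x$ if $e$ is a positive edge of $L_p$, and as the time $1$ map otherwise. Its derivative is $1$ at the endpoints of the block. Just to the right of $m$ we have $q_p'<0$. Just to the left of $0$ we have $q_p'>0$ if $p$ is parabolic, and $q_p'<0$ if $p$ is hyperbolic. It follows that, near the block, $f_e'>1$ on an adjacent $e$-side and $f_e'<1$ on any other adjacent side.

By the choice of lengths, we can extend $f_e$ smoothly over each $e$-side, mapping it onto its match with derivative greater than $1$. We do so equivariantly, which is possible because $G$ acts freely on the sides. On the remaining arcs put $f_e=f_{\be}^{-1}$. We get smooth diffeomorphisms with the following properties.
\begin{enumerate}[(R 1)]
\item For $p\in P_e$, the map $f_e$ sends the block of $p$ to the block of $p$, and is the identity on its integer points.
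\item $f_e'>1$ on every $e$-side.
\item On the block of $p$, the fixed points of $\rho(\gamma_p)$ are the integer points, and the signs of its displacement spell the word of $p$.
\end{enumerate}
For (R 3), observe that near the block, in a circle $S_v$ with $v\in L_p$, the element $\gamma_p$ acts as the time $\|\gamma_p\|$ map of $q_p\partial_x$.

\subsection{The real-analytic model}

Choose one edge $e$ in each orbit of unoriented edges. The map $f_e$ commutes with the finite group $G_e$, which acts on both circles by rotations. So a lift of $f_e$ is the sum of a linear map and a smooth function of period $|S_{o(e)}|/|G_e|$. Replace this function by a $C^4$-close trigonometric polynomial with the same period and the same $3$-jets at the integer points of the blocks in $P_e$. Define the other maps by equivariance and inversion.

Property (R 1) is preserved. Properties (R 2) and (R 3) prescribe the signs of finitely many functions on compact intervals. These functions vanish only at the integer points, where their first non-zero Taylor coefficients are determined by the $3$-jets. So (R 2) and (R 3) also persist. The action \eqref{eq:action} is now real-analytic.

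\subsection{Dynamics of the model}

We view everything in $S=S_{v_0}$. By induction using (D 3), for every finite subtree $Y$ the circle $S$ is partitioned into the blocks of the lines meeting $Y$ and the $e$-sides of the edges $e$ leaving $Y$. In particular, distinct lines have disjoint blocks.

\begin{claim}\label{c:small}
The length in $S$ of an $e$-side tends to $0$ as $e$ tends to infinity, pointing away from $v_0$.
\end{claim}

\begin{proof}[Proof of Claim]
Let $\delta>0$. By (R 2) and compactness, there is $c>0$ such that $|f_e(K)|\ge|K|+c$ for every interval $K$ of length at least $\delta$ in an $e$-side. Let $e_1,\ldots,e_n$ be a geodesic starting at $v_0$, and let $J$ be an $e_n$-side of length at least $\delta$ in $S$. It lies in an $e_j$-side for each $j$. So its length in $S_{o(e_n)}$ is at least $\delta+(n-1)c$. That length is less than $2$, so $n$ is bounded.
\end{proof}

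Collapse each block to a point. We obtain a circle $C$, in which $P$ is dense by Claim~\ref{c:small}. Let $A_e\subset C$ be the union of the $e$-sides, each taken with its initial point. The sets $A_e$ with a given origin partition $C$, and $A_{\be}$ is the complement of $A_e$. So they define a boundary map, whose jumps are the parabolic lines. The kernel of the action on $C$ acts trivially on $\partial G$, so it is finite. It is therefore trivial, by (D 1). Point stabilizers are torsion-free and fix an end, so they are trivial or infinite cyclic.

\begin{claim}
The action on $C$ is minimal.
\end{claim}

\begin{proof}[Proof of Claim]
Otherwise, let $I$ be a component of the complement of a non-empty closed invariant set. Its stabilizer $H$ fixes the endpoints of $I$, so it is trivial or infinite cyclic. A non-trivial element fixes only finitely many lines, since they all share its axis. As $P\cap I$ is infinite, there is an arc $I_0\subset I$ which is disjoint from its images under $H\setminus\{1\}$, and hence under $G\setminus\{1\}$. By Claim~\ref{c:small}, $I_0$ contains infinitely many sides. Two of them are in the same orbit, which is a contradiction.
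\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:real} and Theorem~\ref{t:B}]
A non-empty closed invariant subset of $S$ maps onto $C$. So it contains all the points outside the blocks, and therefore the endpoints of the blocks. Thus the gaps are the interiors of the non-degenerate blocks, and $C$ is the minimal quotient. By (R 3), the action is of finite type and has the given diagram. It is locally discrete by Lemma~\ref{l:basic}.4. This proves Proposition~\ref{p:real}. Theorem~\ref{t:B} follows from it and from Propositions~\ref{p:analytic} and~\ref{p:coding}.
\end{proof}

\section{Recognition}

As input for an algorithm, a marking is given by its finite graph of finite groups.

\begin{lem}\label{l:change}
Given the diagram of an action over $X$, and another marking $X'$ of $G$ specified by an explicit isomorphism, one can compute the diagram of the action over $X'$.
\end{lem}

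\begin{proof}
The $G$-set $P=\bigsqcup_jG/\langle\gamma_{p_j}\rangle$, its cyclic order, the generators $\gamma_p$ and the words do not depend on the marking. The induction in Proposition~\ref{p:coding} computes the cyclic order on any finite subset of $P$.

Using normal forms, compute a fundamental segment of the axis of each $\gamma_{p_j}$ in $X'$. The corners at a vertex $v$ of $X'$ are the points $g(p_j)$, where $g$ ranges over the finitely many elements taking a vertex of this segment to $v$. The side which follows $p$ is labelled by the edge pointing to the attracting end of $\gamma_p$. The matchings are given by the identity of $P$.
\end{proof}

We use the solution of Whitehead's problem for hyperbolic groups.

\begin{thm}[Dahmani and Guirardel {\cite[Theorem 8.1]{DG}}]\label{t:DG}
Given two hyperbolic groups, each with a finite ordered list of conjugacy classes, one can decide whether some isomorphism takes the first list to the second. Given one such group and list, one can compute a finite generating set for the group of automorphisms fixing each class in the list.
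\end{thm}

\begin{proof}[Proof of Theorem~\ref{t:C}]
Let $\rho$ and $\rho'$ be the actions of $G$ and $G'$ defined by the diagrams. Their images are conjugate if and only if $\rho'\theta$ is conjugate to $\rho$ for some isomorphism $\theta:G\to G'$. Such a $\theta$ takes the conjugacy classes of $\gamma_{p_1},\ldots,\gamma_{p_b}$ to the corresponding classes for $\rho'$, in some order.

For each of the finitely many orders, Theorem~\ref{t:DG} decides whether some isomorphism $\theta_0$ does this. If so, we find one by enumeration. The others are the maps $\theta_0\alpha$, where $\alpha$ belongs to the group $A$ of automorphisms of $G$ fixing each class. We can compute generators of $A$.

By \eqref{eq:size}, the diagrams over $X$ of the actions $\rho'\theta_0\alpha$ all have the same size. They also carry the same words. So they form a \emph{finite} $A$-orbit. We compute it with Lemma~\ref{l:change}, applying the generators of $A$ and their inverses until no new diagram appears. By Theorem~\ref{t:B}, it remains to check whether this orbit contains the diagram of $\rho$.

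For free groups we use peak reduction \cite[\S I.4]{LS}. If an automorphism takes one list of cyclic words to another, it is a product of Whitehead automorphisms along which the total length never exceeds the larger of the initial and final ones. By \eqref{eq:size}, applying this to $\theta$ gives the required moves. Conversely, Whitehead moves do not change the image of the action.
\end{proof}

\begin{rem}
Formula \eqref{eq:size} answers a question raised in \cite{I}: an automorphism can change the combinatorics. For the group of the thrice-punctured sphere, the $\gamma_{p_j}$ are $a$, $b$ and $(ab)^{-1}$, for a suitable basis $(a,b)$. The diagram in the basis $(a,ba^n)$, with $n\ge1$, has size $2n+2$.
\end{rem}

\section{Stability and isolated circular orders}\label{s:orders}

\subsection{Density of ping-pong}

A \emph{ping-pong family} for an action on $\T$ is an equivariant family $(U_e)$ of finite unions of closed intervals, such that $U_e\cup U_{\be}=\T$ and the sets with a given origin are pairwise disjoint. For such a family, the arrows used in Lemma~\ref{l:pp} define an equivariant map from $\T$ to the set of vertices, unoriented edges and ends of $X$. So there is no finite orbit, and that lemma gives a boundary map on the minimal quotient. If the action is injective on finite subgroups, the minimal quotient is faithful: its kernel is finite, and $\pi$ preserves rotation numbers.

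\begin{lem}\label{l:dense}
Among the actions which are injective on finite subgroups, those with a ping-pong family form an open and dense set.
\end{lem}

\begin{proof}
Choose representatives for the orbits of edges, in pairs $e,\be$. Suppose that $(U_e)$ is a ping-pong family for $\rho$, and that $\rho'$ is close to $\rho$. Put $U'_e=\rho'(G_e)(U_e)$ for the representatives, and extend equivariantly. The covering condition is retained. Disjointness amounts to finitely many open conditions. This proves openness.

Now take any $\rho$. For each representative pair, choose finite $G_e$-invariant sets $Z_e$ and $Z_{\be}$ which are $\delta$-dense and whose points alternate. Do this so that the finitely many $G_e$-orbits chosen, over all representatives, lie in distinct $G$-orbits. Extend equivariantly. Since $G_v$ acts freely on $\T$, the sets $Z_e$ with origin $v$ are pairwise disjoint. So are suitable small closed neighborhoods $U_e$ of them, chosen equivariantly.

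For each representative pair, choose a homeomorphism $f_e$ commuting with $G_e$, which sends the component of $\T\setminus U_e$ containing $z\in Z_{\be}$ into the component of $U_{\be}$ containing $z$. Extend by equivariance and inversion. Apply \eqref{eq:action} with $S_v=\T$ for all $v$, and with $G$ acting by $\rho$. The new action has the ping-pong family $F_{o(e),v_0}(U_e)$. As $\delta\to0$, each $f_e$ tends to the identity, so the new action tends to $\rho$.
\end{proof}

\subsection{A local-to-global principle}

Fix a pure diagram. Put $Q=\{(p,v)\mid p\in P_v\}$, and let $Q_v$ be the set of pairs with second coordinate $v$. Order $Q$ cyclically: first by $p$, and then, for fixed $p$, by the positive direction of $L_p$. The group $G$ acts freely on $Q$, with finitely many orbits, and preserves this order.

\begin{lem}\label{l:local}
Let $\iota$ be a map from $Q$ to a cyclically ordered set. If $\iota$ is injective and order-preserving on $Q_{o(e)}\cup Q_{t(e)}$ for every edge $e$, then it is so on $Q$.
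\end{lem}

\begin{proof}
To a side of $C_v$ going from $p$ to $p'$, associate the open interval from $\iota(p,v)$ to $\iota(p',v)$. Let $W_e$ be the union of the intervals associated with the $e$-sides.

Let $e$ go from $v$ to $u$. A side of $C_u$ whose label is not $\be$ lies in the match of some $e$-side, say from $p$ to $p'$. All lines are parabolic, so $e$ is positive on $L_p$ and negative on $L_{p'}$. Hence $(p,v)$, $(p,u)$, $(p',u)$, $(p',v)$ occur in this order. Moreover, every corner of $C_u$ bounds a side whose label is not $\be$. It follows that $\iota(Q_u)\subset W_e$, and that $W_{e'}\subset W_e$ for every edge $e'\ne\be$ leaving $u$. So $\iota(Q_w)\subset W_e$ for all vertices $w$ beyond $e$.

We conclude by induction on a finite subtree $Y$. Let $e$, from $v$ to $u$, leave $Y$. The other vertices of $Y$ lie beyond the other edges at $v$. So $W_e$ contains $\iota(Q_u)$ and is disjoint from $\bigcup_{w\in Y}\iota(Q_w)$. The position of $\iota(Q_u)$ relative to this union is thus determined by its position relative to $\iota(Q_v)$. The same holds for the identity of $Q$, so the two orders agree.
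\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:A}]
Proposition~\ref{p:analytic} gives (1)$\Rightarrow$(2), and Propositions~\ref{p:coding} and~\ref{p:real} give the converse.

Assume (2). Take the diagram of $\rho$, replace every word by $+$, and realize the result by an action $\rho_+$. In each gap, $\gamma_p$ moves all points to the right. Placing $\|\gamma_p\|$ points in a fundamental interval of one gap in each orbit, we obtain an equivariant order-preserving injection $Q\to\T$. For $\rho'$ near $\rho_+$, let $\iota:Q\to\T$ be the $\rho'$-equivariant map with the same values on a set of orbit representatives. Modulo $G$, the hypothesis of Lemma~\ref{l:local} consists of finitely many open conditions. So $\iota$ is an order-preserving injection. The map $\iota(p,v)\mapsto p$ is monotone and equivariant, and has dense image. It extends to a semi-conjugacy from $\rho'$ to $\rho$. This proves (3).

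Assume (3). Actions semi-conjugate to $\rho$ are injective on finite subgroups, so by Lemma~\ref{l:dense} one of them has a ping-pong family. Its minimal quotient is conjugate to $\rho$, which gives (2). The last assertion also follows from Lemma~\ref{l:dense}.
\end{proof}

\subsection{Proof of Theorem~\ref{t:D}}

Every circular order on $G$ is induced by the orbit of a point with trivial stabilizer, for some action on $\T$ (see \cite{MR}). More generally, let $\rho$ be injective on finite subgroups, and let $x\in\T$. The stabilizer $H$ of $x$ acts freely on $X$, so it is free and admits a left order. Order the cosets $gH$ like the points $\rho(g)(x)$, and order each coset by a left order of $H$. We call the resulting circular orders \emph{subordinate} to $(\rho,x)$. If $H$ is trivial, then on any given finite set, the orders subordinate to pairs close enough to $(\rho,x)$ agree with the order of $(\rho,x)$.

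\begin{claim}\label{c:nec}
Let $c$ be an isolated circular order. Then $c$ is subordinate to $(\rho,y)$, where $\rho$ is a faithful minimal action with a boundary map, the jumps form the orbit of $y$, and $\gamma_y$ is positive.
\end{claim}

\begin{proof}[Proof of Claim]
By Lemma~\ref{l:dense}, $c$ is subordinate to an action with a ping-pong family. Passing to the minimal quotient, it is subordinate to a pair $(\rho,y)$ with $\rho$ faithful, minimal, and with a boundary map $\omega$.

By Lemma~\ref{l:stab}, all but countably many points have trivial stabilizer. If two such points $z,z'$ induce the same order, then $g(z)\mapsto g(z')$ extends to a self-conjugacy, and uniqueness of $\omega$ gives $\omega(z)=\omega(z')$. So each order is induced by only finitely many such points. Therefore $c$ cannot be the limit of the orders induced by such points $z$ as $z$ tends to $y$ from one side. This excludes a trivial stabilizer for $y$. By Lemma~\ref{l:stab}.2, the limit from the right is the order with $\gamma_y$ negative. If $y$ is not a jump, the limit from the left is the order with $\gamma_y$ positive. Hence $y$ is a jump and $\gamma_y$ is positive.

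Suppose that some jump $p$ is not in the orbit of $y$. Use the model of Section~\ref{s:real}, with $v_0\in L_p$, with the word $+$ on the orbit of $y$, and with empty words elsewhere. Then $c$ is induced by any point $x$ in the gap over $y$. Choose points $z_-$ and $z_+$ in the orbit of $x$, very close to $p$, on its left and on its right. Near $[z_-,z_+]$, the element $\gamma_p$ moves every point except $p$ to the left. So $\gamma_p^n(z_+)\in(z_-,z_+)$ for all $n\ge1$.

Take a negative edge $e$ of $L_p$. Compose $f_e$ with a small push to the left, supported near $p$ and moving $p$, and repeat this modification equivariantly. Near $p$ it affects exactly one factor of $\gamma_p$ in \eqref{eq:action}, because the edges of one period of $L_p$ are inequivalent under the stabilizer of $p$. So the fixed point disappears, and some iterate of the new $\gamma_p$ takes the new $z_+$ just to the left of the new $z_-$. We obtain orders different from $c$ and arbitrarily close to it, which is a contradiction.
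\end{proof}

Conversely, let $c$ be an order of the form described in Claim~\ref{c:nec}. Let $v_1,\ldots,v_N$ be consecutive vertices of $L_y$ in the positive direction, where $N=\|\gamma_y\|$. Identify $G\times\{1,\ldots,N\}$ with $Q$ by $(g,j)\mapsto g(y,v_j)$. Any circular order $c'$ on $G$ then defines a lexicographic invariant order on $Q$, and $c$ defines the original one. By Lemma~\ref{l:local}, if $c'$ agrees with $c$ on a large enough finite set, then $c'=c$. So $c$ is isolated.

The order $c$ determines $\gamma_y$, as the immediate successor of the identity. It thus determines the ordered $G$-set $P=G/\langle\gamma_y\rangle$, and hence $\rho$ up to conjugacy. Moving $y$ along its orbit replaces $c$ by its conjugates. This proves the first assertion of Theorem~\ref{t:D}.

If $G$ has a circular order, it acts faithfully on $\T$, so it is free-by-finite cyclic by \cite[Theorem C]{I}. Two further claims complete the proof.

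\begin{claim}
The number $b$ of orbits of lines of a pure diagram satisfies $b\equiv1+b_1(G)\pmod2$.
\end{claim}

\begin{proof}[Proof of Claim]
Let $X/G$ have $V$ vertices and $E$ unoriented edges, so that $V-E=1-b_1(G)$. Consider the permutations of Remark~\ref{r:pure} on the set of orbits of sides. This set has even cardinality, since the cycles of $\sigma$ have even length. The permutations $r$, $\sigma$ and $\tau=r\sigma$ have $V$, $E$ and $b$ cycles respectively. Comparing signatures gives $b\equiv V+E$.
\end{proof}

\begin{claim}
If $G$ is free-by-finite cyclic and $b_1(G)=2h$, there is a pure diagram with $b=1$.
\end{claim}

\begin{proof}[Proof of Claim]
We first work on the graph $X/G$. We construct labelled polygons and alternating orders as in Remark~\ref{r:pure}, allowing monogons at the vertices of valence one, in such a way that $\tau$ is a single cycle.

If $h=0$, start with one edge and two monogons. If $h>0$, start with the graph obtained by pruning the hanging trees. Its universal cover is a marking of $F_{2h}$. Let $F_{2h}$ act as the Fuchsian group of a surface of genus $h$ with one cusp, and project the diagram of this action to the graph. By Lemma~\ref{l:stab}.2 the jumps are parabolic fixed points, so they form one orbit. In both cases, attach the remaining edges one at a time. Each time, insert a new side at some corner of the old vertex and put a monogon at the new vertex. This lengthens the cycle of $\tau$ by two.

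We now lift these data to $X$. Choose a homomorphism $\chi:G\to\Q/\Z$ with free kernel; it is injective on finite subgroups. For a representative vertex $v$, let $C_v$ be the $|G_v|$-fold cover of the polygon below, on which $g\in G_v$ acts with rotation number $\chi(g)$. For each $G_v$-orbit of edges leaving $v$, pick one edge $e$, give the label $e$ to the corresponding sides in one fixed sheet, and extend equivariantly. Adjacent sides get different labels. Over a monogon this holds because $G_e\ne G_v$, as $X$ has no vertex of valence one.

The $e$-sides form a $|G_e|$-fold cyclic cover of their images, and so do the $\be$-sides. The group $G_e$ acts on both with the same rotation numbers. So the alternating order lifts equivariantly, and $\tau$ still has one cycle on the orbits of sides.

It remains to check (D 4). If it failed, all sides would be idle. Then every corner of $C_v$ would belong to $P_e$ for every edge $e$ leaving $v$. So all vertices would have valence two, and $G$ would be virtually cyclic.
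\end{proof}

\section{Examples}\label{s:ex}

\subsection{Free groups}

Mark $F_n$ by a basis. A pure diagram is a cyclic word in the generators and their inverses, in which consecutive letters differ and $s$ and $s^{-1}$ both occur $k_s\ge1$ times, together with one of the $k_s$ ways of interlacing these occurrences, for each generator $s$. The only further condition is (D 4). By Theorem~\ref{t:B}, these data list the minimal, locally discrete, real-analytic faithful actions of $F_n$, without repetition.

\subsection{The modular group}

Let $G=\Z_2*\Z_3$ act on its Bass--Serre tree, and consider a pure diagram with $k$ sides for each label. The polygon of $\Z_2$ has $2k$ sides. The half-turn exchanges its two labels, so $k$ is odd. Its label-preserving rotations permute the $k$ possible matchings transitively, so the matching carries no information.

The polygon of $\Z_3$ has $3k$ sides, with labels $n_i\in\Z_3$. The differences $\eps_i=n_i-n_{i-1}=\pm1$ have period $k$, and $\eps_1+\cdots+\eps_k$ is not divisible by $3$. We may assume $n_0=0$. Let $i_0<\cdots<i_{k-1}$ be the positions of the label $0$. They represent each residue modulo $k$ once, and
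\[
\tau(i_j)=i_{j+(k-1)/2}+1\pmod k,
\]
with subscripts taken modulo $k$. The side $i_j$ is idle when $i_{j+(k+1)/2}\equiv i_{j+(k-1)/2}+2\pmod{3k}$.

So \emph{the minimal, locally discrete, real-analytic faithful actions of $\PSL(2,\Z)$ correspond to the necklaces of signs of odd length, with sum not divisible by $3$, for which no cycle of $\tau$ consists only of idle sides. The isolated circular orders correspond to those for which $\tau$ is a single cycle.}

The constant necklaces give the lifts of the two Fuchsian actions to the $k$-fold cover of the circle, for $k\equiv\pm1\pmod6$. For the necklace $({+}{+}{+}{+}{+}{+}{-})$, the positions $i_j$ are $0,3,6,8,11,16,19$, and $\tau=(0\,2\,4\,1\,6\,3\,5)$. This gives a minimal action which is not such a lift, and an isolated circular order.

\subsection{Which groups are Fuchsian?}

Ghys asked whether every minimal, locally discrete group comes from a surface, and counterexamples were given in \cite{II}. The elements $\gamma_p$ detect exactly when this is so.

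\begin{prop}
A minimal, locally discrete group $G\subset\Diff_+^\omega(\T)$ is topologically conjugate into a finite cover of $\PSL(2,\R)$ if and only if some homomorphism with finite kernel, from $G$ onto a lattice in $\PSL(2,\R)$, sends every $\gamma_p$ with $p\in P$ to a parabolic element.
\end{prop}

\begin{proof}
Suppose that a conjugate of $G$ lies in a finite cover of $\PSL(2,\R)$. It is discrete by Lemma~\ref{l:basic}.4. Being finitely generated and minimal, it projects to a lattice. The $\gamma_p$ project to parabolic elements, by Lemma~\ref{l:stab}.2.

Conversely, such a homomorphism gives a continuous equivariant map $\beta:\partial G\to\R\mathrm{P}^1$, at most two-to-one, which identifies the two ends of each parabolic element \cite{Floyd}. Then $f=\beta\omega$ is continuous, and its fibers have bounded cardinality. Choose disjoint open arcs whose images contain a common open arc $I$, with as many arcs as possible. Inside one of them, choose an arc mapped into $I$. The map $f$ is injective there, since a fold would give one more arc over a smaller $I$. By minimality, $f$ is locally injective everywhere. So it is a finite covering, and $G$ is conjugate to a group of lifts of M\"obius maps.
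\end{proof}

\end{document}
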